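\documentclass{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}
\title{Large nilpotent subgroups of class $2$ by direct counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a simpler proof of Sabatini's theorem that a finite group $G$ with $|G|\geq 3$ contains a nilpotent subgroup of class at most $2$ and order at least $|G|^{1/(32\log\log|G|)}$. The proof is a crude count of automorphisms, and it yields the exponent $1/(17\log\log|G|+14)$.
\end{abstract}

\maketitle

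\section{Introduction}

How large an abelian, or nearly abelian, subgroup must a finite group $G$ have? Erd\H{o}s and Straus \cite{ES} found an abelian subgroup of order about $\log|G|$. Pyber \cite{Pyb} found one of order $2^{\varepsilon\sqrt{\log|G|}}$, with $\varepsilon>0$ absolute, and he also obtained an abelian section of order $|G|^{\varepsilon/(\log\log|G|)^2}$. Answering a question of Pyber, Sabatini \cite{Sab22} then proved the following.

\begin{theorem}\label{thMain}
If $G$ is a finite group with $|G|\geq 3$, then some subgroup of $G$ is nilpotent of class at most $2$ and has order at least $|G|^{1/(32\log\log|G|)}$.
\end{theorem}

Only the constant can be improved, since Dixon \cite{Dix} bounded the order of a solvable subgroup of $\Sym(n)$ by $24^{(n-1)/3}$.

The proof in \cite{Sab22} passes twice to a large subgroup of special shape. The first is Pyber's subgroup of alternating type, whose construction rests on a theorem of Chunikhin and has to be extended for the purpose. The second is Heineken's large nilpotent subgroup of a solvable group \cite{Hei}. The same two reductions, with the P\'alfy--Wolf theorem \cite{Pal,Wol} in the second, reappear in \cite[Section 4]{Sab26}.

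We use none of these results. From \cite{Sab22} we keep the passage to abelian sections and the cut at the solvable radical. Our point is that the factor $\log\log|G|$ pays for the most wasteful estimates available: $k$ objects have $k!$ permutations, and a $d$-generated group $X$ has at most $|X|^d$ automorphisms. One short count (Lemma \ref{lemCount}) then serves both inside the radical and above it. Apart from textbook material, we quote only the orders of the finite simple groups and their $2$-generation. Thus the proof, like the original one, depends on the classification.

Groups are finite throughout, and $\log$ means $\log_2$.

\section{Proof of Theorem \ref{thMain}}

Let
$$\alpha(G) := \max_{H\leqslant G}\,\log|H:H'| ,$$
so that $2^{\alpha(G)}$ is the largest order of an abelian section of $G$. Clearly $\alpha$ does not increase on passing to a section, and $\alpha(X\times Y)\geq\alpha(X)+\alpha(Y)$.

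The first lemma reduces the theorem to a lower bound for $\alpha(G)$. It is due to Thompson \cite{Tho} for $p$-groups and to Sabatini \cite{Sab22} in general. We include the known argument in full.

\begin{lemma}\label{lemTho}
Every group $G$ has a nilpotent subgroup of class at most $2$ and order at least $2^{\alpha(G)}$.
\end{lemma}

\begin{proof}
A subgroup $H$ of least order with $\log|H:H'|=\alpha(G)$ satisfies
\begin{equation}\label{eqMax}
|K:K'|<|H:H'| \qquad\text{for all } K<H .
\end{equation}
We show that this property forces class at most $2$. If $KH'=H$, then $H/H'$ is a quotient of $K/K'$, so $K=H$. Hence all maximal subgroups of $H$ contain $H'$ and are normal, and $H$ is nilpotent.

Suppose that $A:=[H',H]\neq1$. Property \eqref{eqMax} survives factoring out a normal subgroup contained in $H'$, so we may assume that $A$ is minimal normal, and thus central of prime order. Put $C=C_H(H')$ and $D=H'\cap Z(H)$. Sending $h$ to the map $xD\mapsto[x,h]$ embeds $H/C$ in $\Hom(H'/D,A)$, so $|H:C|\leq|H':D|$. As $[H,C,C]=1$, the three subgroups lemma gives $C'\leqslant D$. Therefore $|C:C'|\geq|C|/|D|\geq|H:H'|$. By \eqref{eqMax} we get $C=H$, contrary to $A\neq1$.
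\end{proof}

A nilpotent group $P\neq1$ has class at most $\log|P|$, and Hall's inclusion $P^{(i)}\leqslant\gamma_{2^i}(P)$ \cite{Hal} bounds its derived length by $1+\log\log|P|$. The derived factors are abelian sections, so
\begin{equation}\label{eqHall}
\log|P| \;\leq\; (1+\log\log|P|)\,\alpha(P).
\end{equation}

We need two facts about a nonabelian simple group $T$.
\begin{itemize}
\item[(a)] $T$ is generated by two elements \cite{AG}.
\item[(b)] If $T$ is not alternating, then $|T|\leq|P|^5$ for some Sylow subgroup $P$.
\end{itemize}
Fact (b) is read off from the list of orders in \cite{Atlas}, and estimates of this kind also underlie \cite{Pyb}. In Lie type, the defining characteristic gives $|T|<|P|^3$. For the sporadic groups and the Tits group the prime $2$ works, except that one takes $19$ for $J_1$ and $5$ for $Ly$.

\begin{lemma}\label{lemSimple}
If $T$ is nonabelian simple, then $\log|\Aut(T)|\leq 10\,(1+\log\log|T|)\,\alpha(T)$.
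\end{lemma}

\begin{proof}
By (a) we have $|\Aut(T)|\leq|T|^2$. If $T$ is not alternating, apply (b) and \eqref{eqHall}. If $T=\Alt(n)$ with $n\geq5$, disjoint $3$-cycles give $\alpha(T)\geq\lfloor n/3\rfloor\geq n/5$. Since $n\leq\log|T|$, we get $\log|T|\leq n\log n\leq5\,\alpha(T)\log\log|T|$.
\end{proof}

Here is the count that we shall use twice.

\begin{lemma}\label{lemCount}
Let $N\unlhd H$ with $C_H(N)\leqslant N$. Let $K_1,\dots,K_k$ be normal subgroups of $N$ with trivial intersection, and suppose that the set $\{K_1,\dots,K_k\}$ is invariant under conjugation by $H$. Then
$$\log|H| \;\leq\; \log|Z(N)| + k\log k + \sum_{i=1}^k\log|\Aut(N/K_i)| .$$
\end{lemma}

\begin{proof}
The elements normalizing every $K_i$ form a subgroup of index at most $k!\leq k^k$, which maps to $\prod_i\Aut(N/K_i)$. If $h$ is in the kernel, then $[N,h]\leqslant\bigcap_iK_i=1$, so $h\in C_H(N)=Z(N)$.
\end{proof}

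Above the radical, the quotients $N/K_i$ will be simple. Inside it they will be irreducible linear groups of class at most $2$, and these also have few generators. The argument is a familiar one from the study of solvable linear groups (compare \cite{MW}).

\begin{lemma}\label{lemIrr}
If a nilpotent group $X$ of class at most $2$ acts faithfully and irreducibly on a finite vector space $W\neq0$, then $\log|\Aut(X)|\leq(2+4\log\log|W|)\log|W|$.
\end{lemma}

\begin{proof}
By Schur's lemma, the subring $E$ of $\End(W)$ generated by $Z=Z(X)$ is a field. So $Z\leqslant E^\times$ is cyclic, and $X$ acts $E$-linearly. Let $n=\dim_EW\leq\log|W|$. For $x,y\in X$ we have $y^{-1}xy=[x,y]\,x$ with $[x,y]\in E$. Thus $x$ is a common eigenvector for $X$ acting on $\End_E(W)$ by conjugation, with character $y\mapsto[x,y]$. Distinct cosets of $Z$ give distinct characters, so their representatives are linearly independent, and $|X:Z|\leq n^2$.

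It follows that $X$ is generated by at most $1+2\log n$ elements, and that $|X|\leq n^2|E|\leq|E|^{2n}=|W|^2$. Hence $|\Aut(X)|\leq|W|^{2+4\log n}$.
\end{proof}

We can now treat solvable groups. We use Gasch\"utz's theorem \cite[Theorem 1.12]{MW}: if $G$ is solvable, with Fitting subgroup $F$ and Frattini subgroup $\Phi$, then $F/\Phi$ is a faithful completely reducible $G/F$-module, possibly of mixed characteristic. The self-centralizing subgroup chosen below is a known device; see \cite{AM} for results of this kind.

\begin{lemma}\label{lemSolv}
If $G\neq1$ is solvable, then $\log|G|\leq(6\log\log|G|+4)\,\alpha(G)$.
\end{lemma}

\begin{proof}
Write $\alpha=\alpha(G)$, $L=\log\log|G|$, $H=G/F$ and $V=F/\Phi$. Let $N$ be maximal among the normal nilpotent subgroups of $H$ of class at most $2$. Then $C_H(N)\leqslant N$. Otherwise, the last nontrivial derived term $M/Z(N)$ of $C_H(N)/Z(N)$ would give a larger normal subgroup $MN$ with $(MN)'=M'N'\leqslant Z(N)\leqslant Z(MN)$.

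By Clifford's theorem, $V=W_1\oplus\dots\oplus W_k$ for some irreducible $N$-modules $W_i$. Since $V$ is an abelian section of $G$,
$$k\;\leq\;\sum_i\log|W_i|\;=\;\log|V|\;\leq\;\alpha\;\leq\;\log|G| .$$
The kernels $K_i=C_N(W_i)$ intersect trivially because $V$ is faithful. For $h\in H$, the irreducible $N$-submodule $W_i^h$ is isomorphic to some $W_j$, so $K_i^h=K_j$. Lemmas \ref{lemCount} and \ref{lemIrr} now give
$$\log|H|\;\leq\;\alpha+L\alpha+(2+4L)\sum_i\log|W_i|\;\leq\;(5L+3)\,\alpha .$$
Add to this the bound $\log|F|\leq(L+1)\,\alpha$ from \eqref{eqHall}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thMain}]
Write $\alpha=\alpha(G)$ and $L=\log\log|G|$, and let $R$ be the solvable radical of $G$. By Lemma \ref{lemSolv}, $\log|R|\leq(6L+4)\,\alpha$.

Suppose that $H=G/R$ is nontrivial. Its socle $N=T_1\times\dots\times T_k$ is a product of nonabelian simple groups, which $H$ permutes. The normal subgroup $C_H(N)$ meets the socle in $Z(N)=1$, so it is trivial. Moreover,
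$$k\;\leq\;\sum_i\alpha(T_i)\;\leq\;\alpha\;\leq\;\log|G| .$$
Lemma \ref{lemCount} with $K_i=\prod_{j\neq i}T_j$, followed by Lemma \ref{lemSimple}, gives
$$\log|H|\;\leq\;L\alpha+10(L+1)\sum_i\alpha(T_i)\;\leq\;(11L+10)\,\alpha .$$
This bound also holds when $H=1$, so in all cases
$$\log|G|\;\leq\;(17L+14)\,\alpha .$$
By Lemma \ref{lemTho}, $G$ has a nilpotent subgroup of class at most $2$ and order at least $|G|^{1/(17L+14)}$. If $|G|\geq4$, then $L\geq1$ and $17L+14\leq32L$. If $|G|=3$, then $32L>1$ and $G$ itself will do.
\end{proof}

\begin{remark}
The P\'alfy--Wolf theorem gives $|G/F|\leq|V|^{9/4}$ in the notation of Lemma \ref{lemSolv}. Quoting it would remove Lemma \ref{lemIrr} and nearly all the proof of Lemma \ref{lemSolv}, and would replace $17L+14$ by $12L+14$. A polynomial bound is more than the theorem requires, however. The estimates for the three layers $F(R)$, $R/F(R)$ and $G/R$ are added, so each layer can afford its own factor $\log\log|G|$.
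\end{remark}

\end{document}
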